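\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\spk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\conv}{conv}

\title{Tilings and boundaries of tent-tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scheicher, Sirvent and Surer studied the ten tent-tiles associated with the special Pisot units. For two of them the existence of a lattice tiling remained open, and for two others the Hausdorff dimension of the boundary was only bounded from above. We settle both questions. The first two tiles do not tile the plane at all, even if aperiodic tilings and arbitrary isometries are allowed. For the other two the upper bounds are sharp. More generally, for every primitive unimodular Pisot substitution the boundary of each piece of the Rauzy fractal has equal Hausdorff and box dimension.
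\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>1$ and $\beta=\alpha/(\alpha-1)$. The maps $x\mapsto\alpha x$ and $x\mapsto\beta(1-x)$ are the branches of a tent map of $[0,1]$. One calls $\alpha$ a \emph{special Pisot number} if $\alpha$ and $\beta$ are both Pisot numbers. By Smyth \cite{Smyth} there are eleven of them, and all except $2$ are units. As in \cite{SSS} we denote the units by $\alpha_{\pm1},\dots,\alpha_{\pm5}$. If $\alpha$ is such a unit, of degree $d+1$, then its other Galois conjugates turn the two branches into contractions $f_L,f_R$ of a space $\KK_\alpha=\RR^r\times\CC^s\cong\RR^d$. The \emph{tent-tile} is the non-empty compact set with
\[\F_\alpha=f_L(\F_\alpha)\cup f_R(\F_\alpha).\]

These sets go back to Lagarias, Porta and Stolarsky \cite{LPS}. Scheicher, Sirvent and Surer \cite{SSS} related them to Rauzy fractals and proved that each is the closure of its interior. For eight tent-tiles they constructed a lattice tiling, in four cases with the help of the reflected tile. The cases $\alpha_{\pm5}$ remained open. Our first result decides them. By a \emph{tiling} we mean a covering by sets with pairwise disjoint interiors.

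\begin{theorem}\label{main1}
The space $\KK_\alpha$ can be tiled by congruent copies of $\F_\alpha$ if and only if $\alpha\notin\{\alpha_5,\alpha_{-5}\}$.
\end{theorem}

Here all translations, rotations and reflections are allowed, and no periodicity is assumed.

The Hausdorff dimension of $\partial\F_\alpha$ is computed in \cite{SSS} for $d\le2$. The tiles of $\alpha_{\pm4}$ are self-affine but not self-similar, and for them \cite{SSS} gives the box dimension as an upper bound. We show that there is no gap, and that this holds for all Rauzy fractals.

\begin{theorem}\label{main2}
Let $\R(a)$ be one of the pieces of the Rauzy fractal of a primitive unimodular Pisot substitution. Then the box dimension of $\partial\R(a)$ exists and equals its Hausdorff dimension.
\end{theorem}

No irreducibility, coincidence or tiling condition is needed.

\begin{corollary}\label{cor}
Let $-\varrho\approx-0.81917$ be the negative conjugate of $\alpha_4$, and let $\mu_4\approx1.31162$ and $\mu_{-4}\approx1.77033$ be the numbers $\mu_{\rm sr}$ of \cite[Theorems 5.9 and 5.10]{SSS}. Then
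\[\dim_H\partial\F_{\alpha_4}=3+\frac{\log\alpha_4-\log\mu_4}{\log\varrho},\qquad
\dim_H\partial\F_{\alpha_{-4}}=3+\frac{2\log\alpha_4-\log\mu_{-4}}{2\log\varrho}.\]
\end{corollary}

This completes \cite[Table 1]{SSS}, as shown in Table~\ref{tab1}. We do not decide whether the reflected tile is indispensable in the four tilings of \cite{SSS} that use it.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
Number & Minimal polynomial & $\dim_H\partial\F_\alpha$ & Tiling\\
\hline
$\alpha_{-5}$ & $t^3-5t^2+4t-1$ & $\approx1.921$ & \textbf{none}\\
$\alpha_{-4}$ & $t^4-5t^3+6t^2-4t+1$ & $\approx\mathbf{2.816}$ & lattice\\
$\alpha_{4}$ & $t^4-t^3-1$ & $\approx\mathbf{2.744}$ & lattice, with reflection\\
$\alpha_{5}$ & $t^3-t-1$ & $\approx1.379$ & \textbf{none}\\
\hline
\end{tabular}
\medskip
\caption{The four incomplete rows of \cite[Table 1]{SSS}. The entries settled here are in bold.}\label{tab1}
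\end{table}

The obstruction behind Theorem~\ref{main1} is the factor $t^2-t+1$ of $t^5-t^4-1$. It yields an additive invariant in the spirit of Hadwiger and Glur \cite{HG}, which we estimate by a hierarchical decomposition as in \cite{BS}. The same factor occurs for the Hokkaido substitution \cite{EI,LM}, and it is known that Rauzy fractals of reducible substitutions may fail to tile periodically \cite{EIR}. The invariant applies only to copies in arithmetic position, so the main task is to show that all tiles of a tiling are in such a position. For this we study the convex hull of the tile. Convex hulls of self-similar sets with irrational rotations are treated in \cite{CW,TD}, and the idea that tilings without straight fault lines are locally rigid is due to Kenyon \cite{Kenyon}.

The upper bound in Theorem~\ref{main2}, with equality for conjugates of equal modulus, is classical \cite{FFIW,ST}. Some further cases can be deduced from general results: a complex pair together with one real conjugate from \cite{Hochman2,FH}, and real conjugates from Rapaport's work on diagonal systems \cite{Rapaport}. The recent theorems of Li, Pan and Zhang \cite{LPZ} need a simple Lyapunov spectrum, which a complex conjugate excludes. We give a direct proof for all cases. It follows Hochman's strategy \cite{Hochman1} and uses the non-conformal scales and the induction on coordinates of \cite{Rapaport}. The monotonicity of entropy between two scales and the reduction to two-point measures come from Varj\'u \cite{Varju} (see also \cite{RR}), and Gaussian smoothing is used as in \cite{BV}.

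The paper is organised as follows. Section~\ref{sec2} collects notation and the results we quote. In Section~\ref{sec3} we prove an entropy formula for Rauzy fractals. Section~\ref{sec4} determines the possible relative positions of tiles for $\alpha_{\pm5}$. The main results are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $C$ and $c$ are positive constants that may change from line to line.

\subsection{Substitutions}
Let $\zeta$ be a primitive unimodular Pisot substitution whose dominant eigenvalue $\lambda$ has degree $d+1$. The other conjugates give an embedding $\psi\colon\QQ(\lambda)\to\KK=\RR^r\times\CC^s$. Multiplication by $\lambda$ induces a diagonal contraction $h$ of $\KK$ with $|\det h|=\lambda^{-1}$. Let $\nu$ be a positive left eigenvector of the incidence matrix with entries in $\QQ(\lambda)$, and let $\M$ be the $\ZZ[\lambda]$-module generated by these entries. For a word $P$ let $\nu(P)$ be the sum of $\nu_a$ over its letters $a$. The pieces of the Rauzy fractal are the non-empty compact sets with
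\[\R(a)=\bigcup_{\zeta(a')=PaP'}\big(\psi(\nu(P))+h\R(a')\big).\]
Each piece is the closure of its interior, and the sets on the right have disjoint interiors \cite{SW,BeS}. Iterating $n$ times, we divide $\R(a)$ into \emph{subtiles of level $n$}. They have the form $\psi(y)+h^n\R(a')$ with $y\in\M$ and $0\le y\le C\lambda^n$.

\subsection{Entropy}
Let $A$ be an invertible normal contraction of a Euclidean space $V$, and put $\chi(V)=-\log|\det A|$. Let $U$ be a standard Gaussian vector in $V$, independent of all other variables. We write $I$ for mutual information and $\Ent$ for differential entropy. For a bounded random vector $Y$ and integers $p\le q$ put
\[S_p(Y)=I(Y;Y+A^pU)=\Ent(Y+A^pU)-\Ent(A^pU),\qquad S_{p,q}=S_q-S_p.\]
An \emph{$A^p$-cube} is the image under $A^p$ of a unit lattice cube.

\begin{lemma}\label{ent}
\begin{enumerate}
\item[(a)] Up to an error depending only on $\dim V$, $S_p(Y)$ is the Shannon entropy of the $A^p$-cube containing $Y$.
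\item[(b)] $S_{p,q}(Y)$ lies in $[0,(q-p)\chi(V)]$ and is a concave, translation invariant function of the law of $Y$. In particular, it does not decrease when an independent vector is added to $Y$.
\item[(c)] If $\xi$ is independent of $Y$, then $S_p(Y+\xi)-S_p(Y)=I(\xi;Y+\xi+A^pU)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) let $p=0$, and let $[Y]$ be the integer part of $Y$. The entropy of $[Y]$ given $Y+U$ is $O(1)$, and $\Ent(Y-[Y]+U)\le O(1)$. These facts give the lower and the upper bound. For (b) write $A^pU$, in law, as $A^qU+U'$ with an independent Gaussian vector $U'$. Then $S_{p,q}\ge0$ by data processing, and
\[S_{p,q}(Y)=(q-p)\chi(V)-I(U';Y+A^qU+U').\]
The last mutual information is convex in the law of $Y$. Part (c) follows from the definition.
\end{proof}

\subsection{The tent-tiles of $\alpha_5$ and $\alpha_{-5}$}
Let $\rho$ be the real root of $t^3-t-1$, and let $\omega\approx-0.662359+0.562280i$ be a complex root. Then $\rho^5=\rho^4+1$ and $|\omega|^2=\rho^{-1}$. No power $\omega^k$ with $k\ne0$ is real. We have $\alpha_5=\rho$ and $\alpha_{-5}=\rho^5$, and
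\[(f_L(z),f_R(z))=\begin{cases}(\omega z,\ \omega^5(1-z))&\text{for }\alpha=\alpha_5,\\
(\omega^5z,\ \omega(1-z))&\text{for }\alpha=\alpha_{-5}.\end{cases}\]
In both cases we write $\F=\F_\alpha\subset\CC$. Let $\OO=\ZZ[\omega]$, and let $y\mapsto y^*$ be its real embedding. Then
\begin{equation}\label{norm}|y^*|\,|y|^2\ge1\qquad(0\ne y\in\OO).\end{equation}

Let $G$ be the group of maps $g(z)=\pm\omega^kz+y$ with $k\in\ZZ$ and $y\in\OO$. We call $\ell(g)=k$ the \emph{level} of $g$, and $G_0$ is the subgroup of level $0$. The real embedding lets $g$ act on $\RR$ as a map $g^*$. Let $I_g$ be the interval with endpoints $g^*(0)$ and $g^*(1)$, closed on the left and open on the right.

The interval $I_g$ is the disjoint union of $I_{gf_L^{-1}}$ and $I_{gf_R^{-1}}$. So if $x\in I_g$, exactly one of $gf_L^{-1}$ and $gf_R^{-1}$ has $x$ in its interval. We call it the \emph{$x$-parent} of $g$. In turn, $g$ is the $x$-parent of $gf_L$ and $gf_R$. Put
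\[\T_n(x)=\{g\in G:\ x\in I_g,\ \ell(g)\ge n,\ \text{the $x$-parent of $g$ has level}<n\}.\]
We refer to both $g$ and $g\F$ as tiles. For $j\le n$, every tile of $\T_j(x)$ is a union of tiles of $\T_n(x)$.

If $n\le\ell(g)<n+5$, the set of $x$ with $g\in\T_n(x)$ is an interval $J_n(g)$. It equals $I_g$ if $\ell(g)=n$. Otherwise it equals $I_{gf^{-1}}$, where $f\in\{f_L,f_R\}$ has level $5$. For $y\in\OO$ let $\U_n^+(y)$ and $\U_n^-(y)$ be the sets of those $g$ for which $y^*$ is the left and the right endpoint of $J_n(g)$, respectively. When $x$ increases past $y^*$, the tiles $\U_n^-(y)$ of $\T_n(x)$ are replaced by $\U_n^+(y)$. Each of these two sets contains exactly one tile for each of the ten possible linear parts. Their tiles lie in the disc $B(y,C_0|\omega|^n)$, where $C_0$ is an absolute constant. By \eqref{norm}, only finitely many replacements affect a bounded region while $x$ runs through a bounded interval.

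\begin{proposition}[cf.\ \cite{SSS}]\label{sr}
The set $\F$ is the closure of its interior, $\partial\F$ has area $0$, and every $\T_n(x)$ is a tiling of $\CC$.
\end{proposition}
\begin{proof}
The first two claims follow from \cite[Theorems 1.1, 5.7 and 5.8]{SSS}. The sets $X_0,\dots,X_9$ of \cite[Theorems 4.3 and 4.6]{SSS}, for $q=5$, are the tiles of $\U_4^+(0)$. The interval $J_4$ of $X_k$ is $[0,\nu_k)$, where $\nu=(1,\rho,\dots,\rho^4,1,\rho,\dots,\rho^4)$. So, up to the linear isomorphism used there, $\T_4(0)$ is the self-replicating multi-tiling of the substitution $\theta_5$ or $\theta_5'$. The eigenvalues $\mu_{\rm sr}\approx1.214$ and $1.310$ computed in \cite[Theorems 5.7 and 5.8]{SSS} are less than $\rho$. Hence $\T_4(0)$ is a tiling by \cite[Theorem 4.1]{ST}. Its images under the maps $z\mapsto\omega^{n-4}z+y$ are the collections $\T_n(y^*)$. In any bounded region $\T_n(x)$ agrees with one of them.
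\end{proof}

\section{Rauzy fractals}\label{sec3}

We first compute the entropy of all coordinate projections of certain self-affine measures.

\begin{proposition}\label{proj}
Let $k\ge1$, and let $\D\subset\psi(\M)$ have $N$ elements. Assume that for each $n$ the $N^n$ sums $\sum_{l<n}h^{kl}b_l$ with $b_l\in\D$ are distinct. Let $V$ be a product of some of the factors $\RR$ and $\CC$ of $\KK$, and let $A=h^k|_V$. Let $X$ be the projection to $V$ of $\sum_{l\ge0}h^{kl}b_l$, with $b_l$ independent and uniform on $\D$. Then
\[\kappa(V):=\lim_{n\to\infty}S_n(X)/n=\min\{\log N,\chi(V)\}.\]
\end{proposition}
\begin{proof}
In law, $X$ is the sum of $AX$ and an independent vector. By Lemma~\ref{ent}(b), $S_{p,p+1}(X)$ is therefore non-decreasing in $p$. Its limit is $\kappa=\kappa(V)$, and $\kappa\le\min\{\log N,\chi(V)\}$ by Lemma~\ref{ent}(a). We prove the reverse inequality by induction on $\dim V$. The case $V=\{0\}$ is trivial.

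For $v\in V$ let $D_p(v)$ be the total variation distance between the laws of $A^{-p}X+U$ and $A^{-p}X+U+v$. Adding independent noise does not increase this distance. Thus $D_p(v)$ decreases to a limit $D(v)$ as $p\to\infty$. Also $D_p(Av)\le D_{p+1}(v)$, so $D(Av)\le D(v)$. The function $D$ is symmetric and subadditive, and $D(v)\le|v|$. Hence
\[Z=\{v\in V:\ D(A^{-m}v)=0\text{ for all }m\ge0\}\]
is a closed subgroup with $AZ=Z$. Its quotient by its identity component is a discrete group on which $A$ acts as a contracting bijection, so this quotient is trivial. Thus $Z$ is an invariant subspace. The Pisot number $\lambda^k$ has degree $d+1$, so $A$ has simple eigenvalues. Therefore $Z$ is a product of factors of $V$.

\emph{Case 1: $Z\ne\{0\}$.} Write $V=V'\oplus Z$ with $V'$ the product of the other factors, and let $X'$ be the projection of $X$ to $V'$. For large $m$ let $\xi$ be independent of $X$ and uniform on the points of $A^m\ZZ^{\dim Z}$ in the unit cube of $Z$. Computed in $Z$, $S_m(\xi)=m\chi(Z)+O(1)$.

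The vector $\xi$ takes finitely many values, all in $Z$. So $I(\xi;A^{-p}X+\xi+A^mU)\to0$ as $p\to\infty$. By Lemma~\ref{ent}(b) and (c),
\[S_{0,m}(X+\xi)\le S_{0,m}(A^{-p}X+\xi)\le S_{0,m}(A^{-p}X)+o(1)=m\kappa+o(1).\]
The chain rule for $\Ent$ gives $S_m(X+\xi)\ge S_m(X')+S_m(\xi)$, and $S_0(X+\xi)=O(1)$. Letting $m\to\infty$, we get $\kappa\ge\kappa(V')+\chi(Z)$. The induction hypothesis completes this case.

\emph{Case 2: $Z=\{0\}$.} Suppose that $\kappa<\log N$. Write $X=\theta+Y$, where $\theta$ consists of the first $n$ terms. Then $Y$ is independent of $\theta$ and has the law of $A^nX$.

Two of the sums $\sum_{l<n}h^{kl}b_l$ differ by $\psi(y)$ with $0\ne y\in\M$. Here $|y|\le C\lambda^{kn}$, and the other conjugates of $y$ are bounded. The norm of $y$ is bounded away from $0$, so each coordinate of $\psi(y)$ has modulus at least $c\lambda^{-kn}$. Hence there is an integer $K\ge2$ with $S_{Kn}(\theta)=n\log N+O(1)$. On the other hand, $S_n(\theta)=S_n(X)+O(1)=n\kappa+o(n)$. So there is an $\epsilon>0$ such that, for large $n$, at least $\epsilon n$ integers $p\in[n,Kn)$ satisfy $S_{p,p+1}(\theta)\ge\epsilon$.

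Fix such a $p$. Let $O=\theta+A^pU$, and let $\theta'$ be a conditionally independent copy of $\theta$ given $O$, all independent of $Y$. Put $v=A^{-p}(\theta-\theta')$ and $B=((A^*A)^{-1}-\mathrm{id})^{1/2}$. Observing $\theta+A^{p+1}U$ gives the same information about $\theta$ as observing both $O$ and $BA^{-p}\theta+U'$, where $U'$ is a new standard Gaussian vector. The usual bound for a Gaussian channel yields
\[\epsilon\le I(\theta;BA^{-p}\theta+U'\mid O)\le\tfrac14\|B\|^2\,\EE|v|^2.\]
Moreover, $v$ is the difference of the standard Gaussian vectors $A^{-p}(O-\theta')$ and $A^{-p}(O-\theta)$, so $\EE|v|^4\le C$. Hence there is a $\gamma>0$, independent of $n$ and $p$, such that $\gamma\le|v|\le1/\gamma$ with probability at least $\gamma$.

The continuous functions $D(A^{-m}v)$ increase with $m$, and $Z=\{0\}$. By compactness there are $\delta>0$ and $m$ such that
\[D(A^{-m}v)\ge\delta\quad\text{and}\quad|A^mv|\le\delta\qquad\text{whenever }\gamma\le|v|\le1/\gamma.\]
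Let $\xi$ be an independent fair bit. For each fixed $v$ in this range, Lemma~\ref{ent}(c) gives
\begin{multline*}
S_{p-m,p+m}(Y+\xi A^pv)-S_{p-m,p+m}(Y)\\
=I(\xi;Y+\xi A^pv+A^{p+m}U)-I(\xi;Y+\xi A^pv+A^{p-m}U)\ge\frac{\delta^2}2-\frac{\delta^2}8.
\end{multline*}
The first term is bounded by Pinsker's inequality, since $D_{p+m-n}(A^{-m}v)\ge\delta$. The second is at most $I(\xi;\xi A^mv+U)\le|A^mv|^2/8$. For all other $v$ the left side is non-negative.

Given the unordered pair $\{\theta,\theta'\}$, the vector $\theta$ is uniform on it. By concavity,
\[S_{p-m,p+m}(X)-S_{p-m,p+m}(Y)\ge\gamma\delta^2/4.\]
We sum over the at least $\epsilon n$ values of $p$. The non-negative numbers $S_{q,q+1}(X)-S_{q,q+1}(Y)$ with $n-m\le q\le Kn+m$ then add up to at least $\epsilon\gamma\delta^2n/(8m)$. But the term with index $q$ is at most $\kappa-S_{q-n,q-n+1}(X)$, so their sum is $o(n)$. This is a contradiction.
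\end{proof}

Next we describe the boundary by a variant of the boundary graph of \cite{ST} that needs no tiling property. Fix a letter $a$. By primitivity, some subtile $T=\psi(y)+h^n\R(a)$ of a piece $\R(a_0)$ lies in the interior of $\R(a_0)$. A \emph{contact} is an ordered pair of distinct intersecting subtiles of $\R(a_0)$ of the same level, say $\psi(y_1)+h^n\R(a_1)$ and $\psi(y_2)+h^n\R(a_2)$. Its \emph{type} is $(a_1,\lambda^{-n}(y_2-y_1),a_2)$. The middle entry lies in $\M$ and has bounded conjugates, so there are finitely many types.

Subdividing both members of a contact gives its child contacts, in a way that depends only on the type. Let $\Gamma$ be the graph whose vertices are the types of the contacts $(T,T')$ and of their descendants, with one edge for each child. Let $\mu$ be the spectral radius of $\Gamma$.

\begin{lemma}\label{contact}
\begin{enumerate}
\item[(a)] $\partial T$ is covered by $\mu^{n+o(n)}$ translates of $h^nB$, where $B$ is a fixed ball.
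\item[(b)] For every $\epsilon>0$ there are $k\ge1$, a letter $a_1$, and a set $\D\subset\psi(\M)$ of at least $\mu^ke^{-\epsilon k}$ elements with the following properties. The sets $b+h^k\R(a_1)$ with $b\in\D$ are distinct subtiles of $\R(a_1)$, and $\partial T$ contains an affine copy of $\{\sum_{l\ge0}h^{kl}b_l:b_l\in\D\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The boundary $\partial T$ is the union of the sets $T\cap T'$ over all contacts $(T,T')$. Counting paths in $\Gamma$ gives (a).

For (b) choose a vertex $(a_1,y,a_2)$ in a strongly connected component of spectral radius $\mu$. For some $k$ it lies on at least $\mu^ke^{-\epsilon k}$ loops of length $k$. Each loop gives a map $z\mapsto b+h^kz$ that sends each of $\R(a_1)$ and $\psi(y)+\R(a_2)$ onto one of its own subtiles. The map determines these two subtiles, and hence the loop. The attractor of these maps lies in $\R(a_1)\cap(\psi(y)+\R(a_2))$, and $\partial T$ contains an affine copy of this intersection.
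\end{proof}

\section{Relations between the tiles of a tiling}\label{sec4}

In this section $\alpha\in\{\alpha_5,\alpha_{-5}\}$. Directions are measured in degrees. We put $\spk{z,\phi}=\operatorname{Re}z\cos\phi+\operatorname{Im}z\sin\phi$, and $H_Y(\phi)=\max_{z\in Y}\spk{z,\phi}$ for compact $Y\subset\CC$. A \emph{side} of $Y$ is a face of $\conv Y$ that is a non-degenerate segment.

\subsection{The convex hull}
For $\alpha_5$ put $\eta=\omega$, $\varepsilon=180$ and $E=\omega^{-5}\F$. For $\alpha_{-5}$ put $\eta=-\omega$, $\varepsilon=0$ and $E=\omega^{-2}(\F-\omega^{-2})$. In both cases $E\in G\F$ and
\[E=s_0E\cup s_1E,\qquad s_0(z)=\eta z,\quad s_1(z)=1-\eta^5z.\]
Let $H=H_E$, $H_j=H_{s_jE}$ and $\delta=180-\arg\omega\approx40.32808$. Then $H=\max(H_0,H_1)\ge0$, and
\begin{equation}\label{rec}
\begin{aligned}
H_0(\phi)&=|\omega|H(\tau_0\phi),&\tau_0\phi&=\phi+\varepsilon+\delta,\\
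H_1(\phi)&=\cos\phi+|\omega|^5H(\tau_1\phi),&\tau_1\phi&=\phi+\varepsilon+5\delta-180.
\end{aligned}
\end{equation}
Support functions are sublinear, so
\begin{equation}\label{interp}
H(\phi+t)\sin20\le H(\phi)\sin(20-t)+H(\phi+20)\sin t\qquad(0\le t\le20).
\end{equation}

\begin{table}[ht]\small
\begin{tabular}{|c|ccccccccc|}
\hline
$\phi$&0&20&40&60&80&100&120&140&160\\
\hline
$\alpha_5$&1.456&1.376&1.285&1.060&0.985&1.184&1.293&1.266&1.196\\
$\alpha_{-5}$&1.744&1.519&1.191&0.865&0.727&0.784&0.834&0.900&0.957\\
\hline\hline
$\phi$&180&200&220&240&260&280&300&320&340\\
\hline
$\alpha_5$&1.115&0.921&0.860&1.032&1.125&1.101&1.128&1.358&1.487\\
$\alpha_{-5}$&1.033&1.098&1.186&1.260&1.362&1.446&1.564&1.659&1.799\\
\hline
\end{tabular}
\medskip
\caption{The numbers $u(\phi)$.}\label{tab2}
\end{table}

\begin{lemma}\label{upper}
For every multiple $\phi$ of $20$ we have $H(\phi)\le u(\phi)$, with $u$ as in Table~\ref{tab2}.
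\end{lemma}
\begin{proof}
By \eqref{rec} and \eqref{interp},
\begin{align*}
H_0(\phi)&\le0.8552\,H(\phi+\varepsilon+40)+0.0146\,H(\phi+\varepsilon+60),\\
H_1(\phi)&\le\cos\phi+0.456\,H(\phi+\varepsilon+20)+0.0415\,H(\phi+\varepsilon+40).
\end{align*}
With $u$ in place of $H$, both right sides are at most $u(\phi)$ in all $18$ directions. If the maximum of $H-u$ over these directions were positive, it would be at most $0.87$ times itself.
\end{proof}

\begin{lemma}\label{ties}
There are exactly two directions $\phi_-\in(-100,-40)$ and $\phi_+\in(40,100)$ with $H_0=H_1$. We have $H_1>H_0$ on $A_1=(\phi_-,\phi_+)$ and $H_0>H_1$ on $A_0=(\phi_+,\phi_-+360)$. The faces $e_\pm$ of $\conv E$ in the directions $\phi_\pm$ are sides. The width $W=\phi_+-\phi_-$ satisfies
\[127<W<138.5\quad\text{for }\alpha_5,\qquad118.2<W<136\quad\text{for }\alpha_{-5}.\]
\end{lemma}
\begin{proof}
Since $0\in E$, every finite sum $[n_0,n_1,\dots]=\eta^{n_0}-\eta^{n_1}+\cdots$ with $n_0\ge0$ and $n_{j+1}-n_j\ge5$ lies in $E$. In particular $\omega^2,\omega^6\in E$. For $\alpha_5$ we use the points
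\begin{align*}
p_+&=[0,7,13,20,26,33]\approx1.2496+0.4914i,\\
q_+&=[3,12,19,25,31,38]\approx0.4152+0.8010i,\\
p_-&=[0,6,12,19,25,32]\approx1.1470-0.6170i,\\
q_-&=[2,9,15,21,28,34]\approx0.4341-0.9336i.
\end{align*}
For $\alpha_{-5}$ we use the fixed point $p_-=1-\omega$ of $s_1$ and its images
\[q_-=s_0p_-=\omega^2-\omega,\qquad q_+=s_0^6p_-=-\omega^2,\qquad p_+=s_1q_+=1-\omega^7.\]
In both cases let $m_\pm=(p_\pm+q_\pm)/2\in\conv E$.

In each entry of Table~\ref{tab3}, the left number is an upper bound for the listed value of $H_0$ or $H_1$. It is obtained by one application of \eqref{rec}, followed by \eqref{interp} and Lemma~\ref{upper}. The right number is a lower bound for $\spk{z,\phi}$ at the listed points $z$.

\begin{table}[ht]\small
\begin{tabular}{|l|c|c|c|}
\hline
Value&Points&$\alpha_5$&$\alpha_{-5}$\\
\hline
$H_0(-40)$&$m_-,\ p_-$&$0.97<1.10$&$1.52<1.53$\\
$H_0(0)$&$p_-,\ p_+$&$0.76<1.14$&$1.04<1.07$\\
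$H_0(40)$&$p_+,\ m_+$&$0.98<1.05$&$0.64<0.72$\\
$H_1(100)$&$m_+,\ \omega^6$&$0.398<0.408$&$0.25<0.40$\\
$H_1(180)$&$\omega^6,\ \omega^2$&$-0.31<-0.13$&$-0.44<-0.13$\\
$H_1(260)$&$\omega^2,\ m_-$&$0.43<0.62$&$0.56<0.70$\\
\hline
$H_1(-67.5)$&$q_-$&$1.022<1.028$&\\
$H_0(-63)$&$p_-$&$1.055<1.070$&\\
$H_0(64)$&$p_+$&$0.972<0.989$&\\
$H_1(71)$&$q_+$&$0.883<0.892$&\\
\hline
$H_1(-56)$&$q_-$&&$1.42<1.52$\\
$H_0(-46)$&$p_-$&&$1.549<1.559$\\
$H_1(80)$&$q_+$&&$0.57<0.71$\\
\hline
\end{tabular}
\medskip
\caption{The inequalities used in Lemma~\ref{ties}.}\label{tab3}
\end{table}

By sublinearity, the first six rows give $H_0<H$ on $[-40,40]$ and $H_1<H$ on $[100,260]$. Suppose that $H_0(\phi)=H_1(\phi)$ for some $\phi\in(40,100)$. Let $p\in s_1E$ and $q\in s_0E$ be any points where this value is attained. Then
\[\spk{p-m_+,\phi}\ge0>\spk{p-m_+,100},\qquad\spk{q-m_+,\phi}\ge0>\spk{q-m_+,40}.\]
It follows that $\spk{p-m_+,\phi+90}<0<\spk{q-m_+,\phi+90}$. So $p\ne q$, and both one-sided derivatives of $H_1-H_0$ at $\phi$ are negative. Hence $H_1-H_0$ has exactly one zero in $(40,100)$, and the corresponding face is a side. The interval $(-100,-40)$ is treated in the same way with $m_-$.

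For $\alpha_5$ the next four rows give $-67.5<\phi_-<-63$ and $64<\phi_+<71$. For $\alpha_{-5}$ the last three rows give $-56<\phi_-<-46$ and $\phi_+<80$, and it remains to show that $\phi_+>72.2$. Suppose not, and let $\phi=72.2$. Then $H(\phi)=H_0(\phi)$, the directions $\tau_0\phi,\dots,\tau_0^5\phi$ lie in $A_0$, and $\tau_0^6\phi\approx-45.83$ lies in $A_1$. So $H(\phi)$ is attained on $s_0^6s_1E$. But $s_1s_0^6=s_0^6s_1+(1-\omega^6)$ and $\spk{1-\omega^6,72.2}>0.005$, a contradiction.
\end{proof}

\begin{lemma}\label{sides}
The outer normals of the sides of $E$ are dense. In particular, no point of $E$ maximises $\spk{\cdot,\phi}$ for two different $\phi$. Let $e=e_-$ for $\alpha_5$ and $e=e_+$ for $\alpha_{-5}$. Then all but finitely many sides of $E$ have the form $w(e)$, where $w$ is a composition of $s_0$ and $s_1$ that carries the outer normal of $e$ to that of the side.
\end{lemma}
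\begin{proof}
Let $\tau=\tau_j$ on $A_j$. For $\phi\in A_j$, the face in direction $\phi$ is the image under $s_j$ of the face in direction $\tau\phi$. So this face is a side $w(e_\pm)$ if the orbit of $\phi$ hits $\phi_\pm$, and a point otherwise.

Suppose that the set of directions whose orbits hit $\phi_\pm$ is not dense. Then $\tau$ maps each complementary arc of its closure isometrically into another one. Only finitely many of these arcs exceed a given length. So some arc is mapped into itself by an iterate of $\tau$. This iterate acts on the arc as an irrational rotation, which is impossible.

It remains to show that only finitely many orbits hit $\phi_+$ for $\alpha_5$, and $\phi_-$ for $\alpha_{-5}$. Every orbit enters $[\phi_-,\phi_+]$ in bounded time, and $\tau$ is at most two-to-one. So it suffices to bound the length of the backward orbits of this direction under the first return map $\hat\tau$ to $[\phi_-,\phi_+]$. We use the coordinate $x=\phi-\phi_-\in[0,W]$.

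For $\alpha_{-5}$ we have $\hat\tau x=x+5\delta-180$ if this is at most $W$. Otherwise exactly six steps $\tau_0$ follow, since $W<136$, and $\hat\tau x>W+6\delta-360>W-118.04>0$. So $0$ has no preimage.

For $\alpha_5$ put $a=6\delta-180\approx61.968$, $b=360-7\delta\approx77.703$ and $c=9\delta-360\approx2.953$. Then
\[\hat\tau x=\begin{cases}x+a&\text{if }x\le W-a,\\x+c&\text{if }W-a<x<b,\\x-b&\text{if }x\ge b.\end{cases}\]
The three images lie in $[a,W]$, $(W-a+c,b+c)$ and $[0,W-b]$. Since $127<W<138.5$, the only possible backward orbit of $W$ consists of the points $W-t$ with
\[t\approx0,\ 61.968,\ 123.937,\ 46.233,\ 108.202,\ 30.498,\ 92.467,\ 14.763,\ 76.731.\]
Indeed, each of the first eight points lies in exactly one of the three intervals, and the last lies in none.
\end{proof}

\begin{proposition}\label{hull}
Let $g$ and $g'$ be similarities of the plane. If $H_{g\F}=H_{g'\F}$ on an open arc, then $g^{-1}g'\in G$.
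\end{proposition}
\begin{proof}
It suffices to show that $g\in G$ whenever $H_E=H_{gE}$ on an open arc. The sets $E$ and $gE$ then have the same faces in these directions. By Lemma~\ref{sides} they share infinitely many sides $w_j(e)=gw_j'(e)$. The similarity $w_j^{-1}gw_j'$ preserves $e$ and its outer normal. So it is the identity or the reflection in the perpendicular bisector of $e$. If $g$ preserves orientation, we get $g=w_jw_j'^{-1}\in G$.

Suppose that $g$ reverses orientation, and let $u_j$ and $u_j'$ be the linear coefficients of $w_j$ and $w_j'$. Then $u_j/\overline{u_j'}$ does not depend on $j$. So $\ell(w_j)-\ell(w_j')$ is constant, and $(\omega/\overline\omega)^{\ell(w_j)}$ takes at most two values. As $\omega/\overline\omega$ is not a root of unity, the levels $\ell(w_j)$ are bounded. This leaves only finitely many sides $w_j(e)$, a contradiction.
\end{proof}

\subsection{Tilings by congruent copies}
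Let $(g_i\F)$ be a tiling of $\CC$, where the $g_i$ are isometries. Comparing areas shows that it is locally finite.

\begin{lemma}\label{cap}
Let $Y$ be a union of some of the tiles, and let $D$ be an open disc or the plane. Let $\Omega\subsetneq D$ be non-empty, open and connected, with $\Omega\cap Y=\emptyset$ and $\partial\Omega\cap D\subset Y$. Then there are a closed triangle $\Theta\subset D$ and an open arc $J$ with the following property. For $\phi\in J$, the maximum of $\spk{\cdot,\phi}$ on the non-empty set $\Theta\setminus\Omega$ is attained only at points of $\partial\Omega$ in the interior of $\Theta$.
\end{lemma}
\begin{proof}
Suppose first that $\Omega$ is convex. Choose a point of $\partial\Omega\cap D$ with a unique supporting line $L$. Divide the tiles near this point into sets $g_iw\F$ with $w\in G$ and $n\le\ell(w)<n+5$, and magnify about the point by $|\omega|^{-n}$. Then $\Omega$ converges to a half-plane bounded by $L$.

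We let $n\to\infty$ along a sequence for which $(\omega/|\omega|)^n$ converges to a prescribed number $u$ of modulus $1$. In a subsequential limit, a segment of $L$ is covered by finitely many sets that avoid the open half-plane. They are translates of the images of $\pm u\omega^k\F$, $0\le k<5$, under the linear parts of finitely many $g_i$. For all but countably many $u$, none of these sets has a side parallel to $L$. Each then meets $L$ in at most one point, which is absurd.

So $\Omega$ is not convex. Being open and connected, it contains segments $[z_1,z_2]$ and $[z_2,z_3]$ such that some point $z\in[z_1,z_3]$ is not in $\Omega$. Prolong the two segments slightly beyond $z_1$ and $z_3$. They then span a triangle $\Theta$ that has two edges in $\Omega$ and contains $z$ in its interior. Any small arc $J$ around the inner normal of the third edge has the required property.
\end{proof}

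\begin{proposition}\label{arith}
We have $g_i^{-1}g_j\in G_0$ for all $i$ and $j$.
\end{proposition}
\begin{proof}
Sort the tiles into classes according to the cosets $g_iG$, and form the union of each class. Suppose that there are at least two classes. Then the closed set $\Sigma$ of points that lie in two of the unions is non-empty and has area $0$.

Among the open discs that meet $\Sigma$, choose a disc $D$ that meets as few of the unions as possible. Every point of $\Sigma\cap D$ then lies in all the unions that meet $D$. A component $\Omega$ of $D\setminus\Sigma$ lies in one union $Y_0$ and avoids the others. After applying an isometry, we may assume that $Y_0$ belongs to the coset $G$. Let $Y$ be another union that meets $D$, belonging to the coset $g'G\neq G$. Lemma~\ref{cap} applies to $Y$ and $\Omega$.

Let $\phi\in J$, and let $p$ be a point where the maximum is attained. Then $p\in Y\cap Y_0$. So $p$ lies in a small set $w'\F\subset Y\cap\Theta$ with $w'\in g'G$, and $H_{w'\F}(\phi)=\spk{p,\phi}$. By Lemma~\ref{sides} the pair $(p,w')$ determines $\phi$. Hence the case $p\in\OO$ occurs for only countably many $\phi$.

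Let $p\notin\OO$. For each of the finitely many tiles $g_i\F\subset Y_0$ that contain $p$, choose $x_i\in I_{g_i}$. The points $y\in\OO$ with $y^*$ between $0$ and $x_i$ form a closed discrete set that misses $p$. So for large $n$, the tiles containing $p$ are the same in $\T_n(0)$ and in $\T_n(x_i)$. Consequently, each of these tiles lies in $Y_0$ or has interior disjoint from $Y_0$. They cover a neighbourhood of $p$, and $p\in Y$ is not an interior point of $Y_0$. So one of them, say $w\F$, has interior disjoint from $Y_0$. For large $n$ it lies in $\Theta\setminus\Omega$, and therefore
\[H_{w\F}(\phi)=\spk{p,\phi}=H_{w'\F}(\phi).\]

Thus, up to countably many points, $J$ is covered by the countably many closed sets $\{H_{w\F}=H_{w'\F}\}$ with $w\in G$ and $w'\in g'G$. By Baire's theorem one of them contains an open arc. This contradicts Proposition~\ref{hull}.
\end{proof}

\begin{proposition}\label{flc}
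There is a finite subset of $G_0$ that contains $g_i^{-1}g_j$ whenever $g_i\F$ and $g_j\F$ intersect.
\end{proposition}
\begin{proof}
Otherwise there are tilings $\mathcal P_m$ that contain $\F$ and a tile $g^{(m)}\F$ meeting $\F$, with pairwise distinct $g^{(m)}$. By Proposition~\ref{arith} all their tiles are given by elements of $G_0$. Along a subsequence, $\mathcal P_m$ converges tile by tile to a tiling $(g_i\F)$, say $g_i^{(m)}\to g_i$. By a diagonal argument we may assume that for each $i$, either $g_i^{(m)}=g_i$ for all large $m$, or $g_i^{(m)}\ne g_i$ for all large $m$. Both kinds of indices occur.

Let $Y$ be the union of the tiles $g_i\F$ of the second kind. It is the closure of the complement of the tiles of the first kind. So in any bounded region and for large $m$, it is also the union of the tiles $g_i^{(m)}\F$ of the second kind.

Apply Lemma~\ref{cap} to a component of $\CC\setminus Y$. Choose $\phi\in J$ that is not normal to a side of any $g\F$ with $g\in G$, and let $p\in Y$ be a point where the maximum is attained. For each large $m$ we have $p\in g_i^{(m)}w\F\subset Y\cap\Theta$. Here $i$ is of the second kind, and $i$ and $w\in G$ range over finite sets independent of $m$. So $p$ is the unique maximiser of $\spk{\cdot,\phi}$ on $g_i^{(m)}w\F$. Along a subsequence $i$, $w$ and the linear part of $g_i^{(m)}$ are constant, and then $p$ determines $g_i^{(m)}$. Hence $g_i^{(m)}=g_i$ along this subsequence, a contradiction.
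\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{The dimension of the boundary}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $T$ and $\mu$ be as in Lemma~\ref{contact}, and let $\varrho$ be the smallest modulus of a conjugate of $\lambda$. We show that both dimensions of $\partial T$ equal
\[s_*=d+\frac{\log\lambda-\log\mu}{\log\varrho}.\]
The set $h^nB$ is covered by $C\lambda^{-n}\varrho^{-dn}$ balls of radius $\varrho^n$. So the upper box dimension is at most $s_*$ by Lemma~\ref{contact}(a).

For the lower bound, let $V$ be the product of all factors of $\KK$ except one on which $h$ has modulus $\varrho$. Put $e^{-\chi}=|\det h|_V|$. The projection of $\partial T$ to $V$ equals that of $T$, and so has positive volume. Thus $\log\mu\ge\chi$ by Lemma~\ref{contact}(a).

Fix $\epsilon>0$, and take $k$ and $\D$ from Lemma~\ref{contact}(b). Let $n$ be a large multiple of $k$, and let $\D_n$ be the set of sums $\sum_{l<n/k}h^{kl}b_l$ with $b_l\in\D$. These sums are distinct, since they give distinct subtiles. By Proposition~\ref{proj} and Lemma~\ref{ent}(a), the projection to $V$ of the uniform measure on $\D_n$ has entropy at least $n(\chi-2\epsilon)$ with respect to $h^n$-cubes. It charges at most $Ce^{n\chi}$ cubes. So the cubes of mass greater than $e^{-n(\chi-5\epsilon)}$ carry at most half of the mass. We remove the elements of $\D_n$ that project into them. This leaves a set $\D'$ with $\#\D'\ge\mu^ne^{-2\epsilon n}$.

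Let $\sigma$ be the law of $\sum_{l\ge0}h^{nl}b_l$ with $b_l$ independent and uniform on $\D'$, and let $\bar\sigma$ be its projection to $V$. Let $M_l$ be the supremum of the $\bar\sigma$-measures of the translates of an $h^{nl}$-cube. For $l\ge1$, a point of such a translate has the projection of its first digit $b_0$ in one of boundedly many $h^n$-cubes. Hence $M_l\le Ce^{-n(\chi-5\epsilon)}M_{l-1}$ with $C$ independent of $n$. For large $n$ we obtain
\begin{equation}\label{frost}M_l\le e^{-nl(\chi-6\epsilon)}.\end{equation}

Now let $B$ be a ball of radius $\varrho^{nj}$. We have $\sigma(B)=(\#\D')^{-j}\sum_\varphi\sigma(\varphi^{-1}B)$, where $\varphi$ runs through the $j$-fold compositions of the maps $z\mapsto b+h^nz$ with $b\in\D'$. The sets $\varphi\R(a_1)$ have disjoint interiors, and $h^{-nj}B$ has diameter at most $2$. So at most $C$ terms are non-zero.

The projection of $\varphi^{-1}B$ to $V$ lies in a product of intervals and discs with radii at least $\varrho^{nj}$ and with volume at most $C(\lambda\varrho^d)^{nj}$. Fix an integer $K$ with $\|h\|^K\le\varrho$. This product is covered by $C(\lambda\varrho^d)^{nj}e^{Knj\chi}$ translates of an $h^{Knj}$-cube. By \eqref{frost},
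\[\sigma(B)\le C(\lambda\varrho^d/\mu)^{nj}e^{(6K+2)\epsilon nj}=C\varrho^{s_*nj}e^{(6K+2)\epsilon nj}.\]
The boundary $\partial T$ contains an affine copy of the support of $\sigma$. The mass distribution principle gives $\dim_H\partial T\ge s_*-(6K+2)\epsilon/|\log\varrho|$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Theorems 4.3 and 4.6]{SSS}, the sets $\F_{\alpha_{\pm4}}$ are affine images of pieces of Rauzy fractals. The stated numbers are the box dimensions of their boundaries by \cite[Theorems 5.9 and 5.10]{SSS}. Now apply Theorem~\ref{main2}.
\end{proof}

\subsection{The tilings}
For $\alpha\ne\alpha_{\pm5}$, tilings by translates of $\F_\alpha$ and $-\F_\alpha$ are given in \cite[Sections 2.5 and 5]{SSS}. So let $\alpha\in\{\alpha_5,\alpha_{-5}\}$, and suppose that $(g_i\F)$ is a tiling of $\CC$ by congruent copies. By Proposition~\ref{arith} we may assume that all $g_i$ lie in $G_0$. Choose $x_i\in I_{g_i}$. By Proposition~\ref{flc}, $|x_i-x_j|$ is bounded for intersecting tiles. Following a chain of tiles along a segment, we get
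\begin{equation}\label{lip}|x_i-x_j|\le C\big(1+|g_i(0)-g_j(0)|\big)\qquad\text{for all }i,j.\end{equation}

Let $t=(1+\sqrt{-3})/2$, so that $|t|=1$ and $t+t^5=1$. Define
\[W_{n,x}=\sum_{g\in\T_n(x)}\frac{t^{\ell(g)}}{\operatorname{area}(g\F)}\,\mathbf 1_{g\F}.\]
The levels of $f_L$ and $f_R$ are $1$ and $5$, in some order. So the weights $t^{\ell(g)}$ are additive under subdivision, and
\begin{equation}\label{add}\int_{g\F}W_{n,x}=t^{\ell(g)}\qquad(g\in\T_j(x),\ j\le n).\end{equation}
For $y\in\OO$ let $\Delta_{n,y}$ be the jump of $W_{n,x}$ at $x=y^*$. It is the sum of the terms for $\U_n^+(y)$ minus the sum of those for $\U_n^-(y)$. It is supported in $B(y,C_0|\omega|^n)$, and it satisfies $\int\Delta_{n,y}=0$ and $\int|\Delta_{n,y}|\le20$. Let $Y_y$ be the union of the tiles $g_i\F$ with $x_i\ge y^*$.

\begin{lemma}\label{flip}
There is an $n_0$ such that $\int_{Y_y}\Delta_{n,y}=0$ for all $y\in\OO$ and all $n\ge n_0$.
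\end{lemma}
\begin{proof}
Denote the integral by $\epsilon_n$. Let $m\ge0$, $n\ge m$ and $D=B(y,C_0|\omega|^m)$. If the tiles $g_i\F$ that meet $D$ all have $x_i\ge y^*$, or all have $x_i<y^*$, then $\epsilon_n=0$. Otherwise \eqref{lip} gives $|x_i-y^*|\le C_1$ for all of them, where $C_1$ is independent of $y$ and $m$.

Fix $m$ with $C_1(2C_0|\omega|^m)^2<1$. Let $\T_m^+=\T_m(y^*)$, and let $\T_m^-$ be the left limit of $\T_m(x)$ at $y^*$. Consider a tile $g_i\F$ that meets $D$. By \eqref{norm}, the tiling $\T_m(x_i)$ agrees in $D$ with $\T_m^+$ if $x_i\ge y^*$, and with $\T_m^-$ if $x_i<y^*$. Since $g_i\F$ is a union of tiles of $\T_m(x_i)$, every tile of $\U_m^+(y)$ or $\U_m^-(y)$ lies in $Y_y$ or has interior disjoint from $Y_y$.

The sets $\U_m^+(y)$ and $\U_m^-(y)$ have the same union $Z$, and $\Delta_{n,y}$ vanishes almost everywhere outside $Z$. Up to null sets, $Y_y\cap Z$ is a union of tiles of $\T_m^+$ and also a union of tiles of $\T_m^-$. By \eqref{add}, $\epsilon_n$ is therefore independent of $n\ge m$. Explicitly,
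\[\epsilon_n=\sum_{g\in\U_n^+(y),\ g\F\subset Y_y}t^{\ell(g)}-\sum_{g\in\U_n^-(y),\ g\F\subset Y_y}t^{\ell(g)}.\]

The map $\varphi(z)=y+\omega^5(z-y)$ sends $\U_n^\pm(y)$ onto $\U_{n+5}^\pm(y)$. Let $n\ge m+10$ and $g\in\U_n^\pm(y)$. We take parents with respect to $y^*$ for the sign $+$, and with respect to points just below $y^*$ for the sign $-$. The parent $g'$ of $g$ has $y^*$ as an endpoint of $I_{g'}$, so $g'(0)=y$ or $g'(1)=y$. In the second case the parent of $g'$ is $g'f_R^{-1}$, which maps $0$ to $y$. So $g$ has an ancestor $w$ with $w(0)=y$ and $\ell(w)\ge m$.

Now $\varphi w(z)=w(\omega^5z)$, and $z\mapsto\omega^5z$ is a power of $f_L$. Hence $g\F$ and $\varphi g\F$ both lie in $w\F$, and so in the same tile of $\U_m^\pm(y)$. It follows that $\epsilon_{n+5}=t^5\epsilon_n$. Since $\epsilon_{n+5}=\epsilon_n$ and $t^5\ne1$, we get $\epsilon_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
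For large $R$ let $P$ be the union of the $N$ tiles $g_i\F$ that meet the disc $B(0,R)$. Then $N\ge cR^2$. By \eqref{lip}, the numbers $x_i$ of these tiles lie in an interval $[x,x+CR]$. Choose $n$ with $R\le\rho^n<\rho R$. By \eqref{add}, $\int_{g_i\F}W_{n,x_i}=1$. Moving $x_i$ down to $x$ and summing over the tiles of $P$, we get
\begin{equation}\label{count}
N=\int_PW_{n,x}+\sum_{x<y^*\le x+CR}\ \int_{P\cap Y_y}\Delta_{n,y}.
\end{equation}
We show that the right side is $o(R^2)$.

For a suitably large fixed $C$, let $b_k$ be $\rho^k$ times the area of the $C|\omega|^k$-neighbourhood of $\partial P$. The set $\partial P$ lies in $O(R)$ congruent copies of the compact null set $\partial\F$. So $b_k\le R\rho^k\epsilon_k$ for $k\ge0$, where $\epsilon_k\to0$ and $\epsilon_k$ does not depend on $R$. The set $\partial P$ also lies in an annulus of bounded width. So $b_k=O(R\rho^{k/2})$ for $k<0$ with $|\omega|^k=O(R)$. Summing over all $k\le n+4$ with $|\omega|^k=O(R)$, we obtain
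\begin{equation}\label{small}\sum_kb_k=O(R)+R\cdot o(\rho^n)=o(R^2).\end{equation}

For the first term of \eqref{count}, consider the tiles of $\bigcup_{j\le n}\T_j(x)$ that are contained in $P$ and are maximal with this property. What remains of $P$ is covered by tiles of $\T_n(x)$ that meet $P$ but are not contained in it. By \eqref{add}, each tile of either kind contributes at most $1$ in modulus. Such a tile $g\F$, or its $x$-parent, meets both $P$ and its complement. So $g\F$ lies in the $C|\omega|^{\ell(g)}$-neighbourhood of $\partial P$. Comparing areas, we find $O(b_k)$ such tiles of level $k$. By \eqref{small}, the first term is $o(R^2)$.

In the sum in \eqref{count}, a term vanishes if the disc $B(y,C_0|\omega|^n)$ is disjoint from $P$. By Lemma~\ref{flip}, it also vanishes if this disc is contained in $P$. The remaining points $y$ lie within $C_0|\omega|^n$ of $\partial P$. By \eqref{norm} their mutual distances are at least $(CR)^{-1/2}\ge c|\omega|^n$. So there are $O(b_n)=o(R^2)$ of them, and each contributes at most $20$.

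Thus $N=o(R^2)$, which contradicts $N\ge cR^2$.
\end{proof}

\end{document}
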